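\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CN{{\mathcal N}}
\newcommand\oS{{\overline S}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\fm{{\mathfrak m}}
\newcommand\GL{\operatorname{GL}}
\newcommand\real{\operatorname{Re}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\subjclass[2010]{Primary 20F55, 52C35, 14N20; Secondary 13N15}

\begin{document}

\title[Inductively free reflection arrangements]
{A computer-free classification of inductively free reflection arrangements}
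\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complex reflection groups, Coxeter arrangements, free arrangements,
inductively free arrangements, free filtrations}

\begin{abstract}
Let $W$ be a finite complex reflection group with reflection arrangement
$\CA(W)$. Hoge and R\"ohrle determined when $\CA(W)$ is inductively free.
Their proof uses machine calculations, and so does the theorem of Barakat and
Cuntz on Coxeter arrangements on which it builds.

We give a proof of the whole classification that can be checked by hand.
If the mirrors of a finite Coxeter group are ordered by their distance from a
generic point, then all initial segments are free; a local-to-global principle
reduces this to rank three. Moving the point along a ray then yields inductive
freeness, by one argument for all types, including $E_8$ and $H_4$.
The same principle handles $G_{25}$, $G_{26}$ and $G_{32}$ together.
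The negative cases follow by counting.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite group generated by reflections of a complex vector space
$V$, and let $\CA(W)$ be the set of its reflecting hyperplanes. By a theorem of
Terao, $\CA(W)$ is free. Orlik and Terao \cite[Conj.\ 6.91]{OT} expected it to
be inductively free as well (Definition \ref{def:indfree}). This was confirmed
for Coxeter groups by Barakat and Cuntz \cite{BC}. The general answer, in the
notation of Shephard and Todd \cite{ST}, is the following theorem of Hoge and
R\"ohrle \cite[Thm.\ 1.1]{HR}.

\begin{theorem}
\label{main}
Let $W$ be a finite complex reflection group. Then $\CA(W)$ is inductively free
if and only if none of the irreducible factors of $W$ is $G(r,r,\ell)$ with
$r,\ell \ge 3$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ or $G_{34}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}.

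To establish inductive freeness one has to order the hyperplanes, then order
each restriction that arises, then each restriction of a restriction, and so
on. For the exceptional Coxeter groups, such a tree of orders was found by
computer in \cite{BC}; the certificate for $E_8$ occupies at least $300$ KB.
In \cite{HR}, further machine calculations settle $G_{26}$, $G_{31}$ and
$G_{32}$. Later, M\"ucksch \cite{Mu} treated $G_{31}$ without a computer, by
describing all subarrangements that can be reached from $\CA(G_{31})$ through
free deletions. Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT} proved
uniformly that the ideal subarrangements of a Weyl arrangement are free. This
supplies the top layer of the tree only. The inductive freeness of these
subarrangements was obtained by Cuntz, R\"ohrle and Schauenburg, again by
computer. They ask for a conceptual proof, in particular for $E_8$, and point
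out that no analogue of ideals is known in the restrictions
\cite[Rem.\ 1.5(d), \S 2.3]{CRS}.

Our main step provides such an analogue. For a real group $W$ acting on a
Euclidean space $E$ and for $\lambda \in E$, put
\[
\CA(\lambda) := \{ H \in \CA(W) \mid \operatorname{dist}(\lambda,H) \le 1\}.
\]
We restrict $\CA(\lambda)$ to the intersection of the mirrors at distance
exactly $1$ from $\lambda$. As $\lambda$ moves to infinity while keeping its
distance from those mirrors, the restriction loses its hyperplanes one at a
time. The restriction to each departing hyperplane is again an arrangement of
the same kind. So the whole tree is produced by a single rule.

\begin{theorem}
\label{main2}
Let $W$ be a finite real reflection group. Then $\CA(\lambda)$ is inductively
free for every $\lambda \in E$. In particular, so is $\CA(W) = \CA(0)$.
\end{theorem}

The second ingredient is Proposition \ref{prop:local}: whether all initial
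segments of an ordered free arrangement are free can be decided in rank three.
For Coxeter groups this leaves a short check in types $A_3$, $B_3$ and $H_3$.
For $G_{32}$ it leaves a check on twelve lines in the projective plane. The
negative cases other than $G_{31}$ follow from one counting formula. For
$G_{31}$ we begin as in \cite{HR} and \cite{Mu}, and then show that an
induction cannot be traced back for more than thirteen steps.

We use no result of \cite{ABCHT}, \cite{BC}, \cite{CRS}, \cite{HR} or
\cite{Mu}. We do use the Shephard--Todd classification, the classical data on
reflection groups described in \S\ref{ssect:refl}, and the basic theory of free
arrangements.

Section \ref{sect:prelim} recalls this theory and proves the general lemmas.
In Section \ref{sect:proof} we prove Theorem \ref{main2} and then Theorem
\ref{main}. Our standard references are \cite{OT} for arrangements and
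\cite{Hu}, \cite{LT} for reflection groups.

\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Hyperplane Arrangements}

An \emph{$\ell$-arrangement} is a finite set $\CA$ of linear hyperplanes in
$V = \BBC^\ell$. Real arrangements are identified with their complexifications.
The intersections of members of $\CA$ are its \emph{flats}, and the \emph{rank}
of $\CA$ is the codimension of the smallest flat. For a subspace $X$ of $V$, the
\emph{localization} and the \emph{restriction} are
\[
\CA_X := \{H \in \CA \mid X \subseteq H\}, \qquad
\CA^X := \{H \cap X \mid H \in \CA \setminus \CA_X\}.
\]
For a vector $p$ we write $\CA_p := \CA_{\BBC p}$. A hyperplane $H \in \CA$
determines the \emph{triple} $(\CA,\CA',\CA'')$, where
$\CA' := \CA\setminus\{H\}$ and $\CA'' := \CA^H$.

\subsection{Free Arrangements}

Let $S$ be the ring of polynomial functions on $V$, and choose a linear form
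$\alpha_H$ with kernel $H$ for each $H \in \CA$. Let $D(\CA)$ be the module of
derivations $\theta$ of $S$ with $\theta(\alpha_H) \in \alpha_H S$ for all
$H \in \CA$. If this module is free, then $\CA$ is called \emph{free}, and the
polynomial degrees of a homogeneous basis form the multiset $\exp\CA$ of
\emph{exponents}.

We use the following facts from \cite[Ch.\ 4]{OT} without further comment.
The exponents add up to $|\CA|$. If $\CA$ is free and non-empty, then the Euler
derivation belongs to a homogeneous basis. Arrangements of rank at most $2$ are
free. Localizations of free arrangements are free. A product is free if and
only if its factors are, and its exponents are then those of the factors.
The next result is due to Terao, \cite[Thms.\ 4.46, 4.51]{OT}.

\begin{theorem}
\label{thm:add-del}
For a triple $(\CA,\CA',\CA'')$, each of the following statements is a
consequence of the other two:
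\begin{itemize}
\item $\CA$ is free with exponents $b_1,\ldots,b_{\ell-1},b_\ell$;
\item $\CA'$ is free with exponents $b_1,\ldots,b_{\ell-1},b_\ell-1$;
\item $\CA''$ is free with exponents $b_1,\ldots,b_{\ell-1}$.
\end{itemize}
If $\CA$ and $\CA'$ are both free, then all three hold for suitable $b_j$, and
$b_\ell = |\CA|-|\CA''|$.
\end{theorem}

\begin{defn}
A total order on $\CA$ is a \emph{free order} if all of its initial segments
are free. (These segments form a free filtration in the sense of \cite{AT}.)
\end{defn}

Consider the triple of $H \in \CA$. Let $\oS := S/\alpha_H S$, and put
\[
B := \prod_{Y \in \CA''} \alpha_Y^{\,|\CA_Y|-2} \in \oS, \qquad
d := \deg B = |\CA'|-|\CA''|.
\]
For $\theta \in D(\CA')$, the image of $\theta(\alpha_H)$ in $\oS$ is divisible
by $B$, \cite[Prop.\ 4.41]{OT}. Call the quotient $\partial\theta$. This gives
an exact sequence
\begin{equation}
\label{eq:seq}
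0 \longrightarrow D(\CA) \longrightarrow D(\CA')
\stackrel{\partial}{\longrightarrow} J \longrightarrow 0,
\end{equation}
where $J$ is a homogeneous ideal of $\oS$ and $\partial$ lowers degrees by $d$.

\begin{lemma}
\label{lem:J}
{\rm (i)} If $\CA'$ is free, then $\CA$ is free if and only if $J = \oS$.

{\rm (ii)} If $\CA_p$ and $\CA'_p$ are free for all $0 \ne p \in H$, then
$\oS/J$ has finite length.
\end{lemma}

\begin{proof}
(i) If $J = \oS$, then $\partial$ maps some member $\theta_1$ of a homogeneous
basis of $D(\CA')$ to a non-zero constant. Subtracting multiples of $\theta_1$,
we may assume that $\partial\theta_j = 0$ for $j>1$. Then
$\alpha_H\theta_1,\theta_2,\ldots,\theta_\ell$ is a basis of $D(\CA)$.
Conversely, if $\CA$ is free, then by Theorem \ref{thm:add-del} the passage from
$\CA'$ to $\CA$ replaces an exponent $d$ by $d+1$. So $D(\CA) \ne D(\CA')$ in
degree $d$, and $J$ contains a non-zero constant.

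(ii) Let $0 \ne p \in H$. The polynomial $B_p$ attached to $\CA_p$ is the
product of those factors of $B$ that vanish at $p$. By (i), there is
$\theta \in D(\CA'_p)$ such that $\theta(\alpha_H)$ has image $B_p$ in $\oS$.
Let $f$ be the product of the $\alpha_K$ with $K \in \CA\setminus\CA_p$. Then
$f\theta \in D(\CA')$, and $\partial(f\theta)$ does not vanish at $p$. Thus $J$
has no zero in $H\setminus\{0\}$.
\end{proof}

Here is our local-to-global principle. The use of cohomology to pass from
local to global surjectivity is familiar from the work of Yoshinaga \cite{Yo},
and Abe \cite{Abe:B} applies it to \eqref{eq:seq}. We carry the required
vanishing along an entire chain.

\begin{proposition}
\label{prop:local}
Let $\CA$ be a free arrangement with a total order. If the induced order on
every localization of rank $3$ is free, then the order on $\CA$ is free.
\end{proposition}

\begin{proof}
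We use induction on the rank. After dividing out the smallest flat, we may
assume that $\CA$ has rank $\ell \ge 4$. Let
$\CA_0 \subset \cdots \subset \CA_n = \CA$ be the initial segments, let
$D_k := D(\CA_k)$, and let $J_k \subseteq \oS_k$ be the ideal in \eqref{eq:seq}
for the pair $\CA_{k-1} \subset \CA_k$. For $p \ne 0$, the arrangement $\CA_p$
is free of smaller rank, so its order is free by induction. Hence $\oS_k/J_k$
has finite length, by Lemma \ref{lem:J}(ii).

Let $H^j_\fm$ denote local cohomology at the homogeneous maximal ideal of $S$.
As $\oS_k$ has depth $\ell-1 \ge 3$, we have $H^1_\fm(J_k) \cong \oS_k/J_k$ and
$H^2_\fm(J_k) = 0$. So \eqref{eq:seq} gives an exact sequence
\[
H^1_\fm(D_{k-1}) \longrightarrow \oS_k/J_k \longrightarrow H^2_\fm(D_k)
\longrightarrow H^2_\fm(D_{k-1}) \longrightarrow 0 .
\]
Since $D_n$ is free, $H^2_\fm(D_n) = 0$, and therefore $H^2_\fm(D_k) = 0$ for
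all $k$. Now $D_0$ is free. If $D_{k-1}$ is free, then $H^1_\fm(D_{k-1}) = 0$,
so $J_k = \oS_k$, and $D_k$ is free by Lemma \ref{lem:J}(i).
\end{proof}

Only irreducible localizations have to be checked, because every order on a
product of arrangements of rank at most $2$ is free. Moreover, in rank three
only the first few initial segments matter. This is a consequence of results of
Faenzi and Vall\`es and of Abe, see \cite[\S 1]{Abe:roots}; we include a proof.

\begin{lemma}
\label{lem:3-arr}
Let $m \ge 2$, and let $\CA$ be a $3$-arrangement with $|\CA^H| \le m+1$ for all
$H \in \CA$. Let $\CB \subseteq \CA$ be free with an exponent $b \ge m$; such an
exponent exists if $|\CB| \ge 2m$. Then every arrangement between $\CB$ and
$\CA$ is free.
\end{lemma}

\begin{proof}
Choose a basis $\theta_1,\theta_2,\theta_3$ of $D(\CB)$ of degrees $1,a,b$, with
$\theta_1$ the Euler derivation. For $H \in \CA\setminus\CB$, consider
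\eqref{eq:seq} for $\CB \subset \CB\cup\{H\}$. Here
$d \ge (1+a+b)-(m+1) \ge a$. So $\partial\theta_1 = 0$ and $\partial\theta_2$ is
a constant, whence $J$ is principal. By Lemma \ref{lem:J}(ii), $J$ has finite
colength in a polynomial ring in two variables. Thus $J = \oS$, and
$\CB\cup\{H\}$ is free. By Theorem \ref{thm:add-del}, it again has an exponent
at least $m$, so we can continue.
\end{proof}

\subsection{Inductively Free Arrangements}

We recall \cite[Def.\ 4.53]{OT}.

\begin{defn}
\label{def:indfree}
An arrangement $\CA$ is \emph{inductively free} if it is empty or, recursively,
if it has a triple in which $\CA'$ and $\CA''$ are inductively free and
$\exp\CA'' \subseteq \exp\CA'$.
\end{defn}

\begin{remark}
\label{rem:order}
By Theorem \ref{thm:add-del}, $\CA$ is inductively free if and only if it has a
free order $H_1,\ldots,H_n$ such that each restriction
$\{H_1,\ldots,H_k\}^{H_k}$ is inductively free. In particular, all arrangements
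of rank at most $2$ are inductively free, and so are those of rank $3$ that
have a free order.
\end{remark}

\begin{remark}
\label{rem:product}
A product of two inductively free arrangements is inductively free. Indeed,
multiplying a triple as in Definition \ref{def:indfree} for one factor by the
other factor gives such a triple for the product, by induction on the number of
hyperplanes. In the other direction, a free order on a product induces free
orders on the factors.
\end{remark}

The next lemma is the usual argument for supersolvable arrangements,
cf.\ \cite{JT}.

\begin{lemma}
\label{lem:modular}
Let $P \subseteq V$ be a subspace of dimension one. Suppose that the
intersection of any two members of $\CA\setminus\CA_P$ lies in a member of
$\CA_P$. If the arrangement $\CC$ induced by $\CA_P$ in $V/P$ is inductively
free, then so is $\CA$. For $\ell = 3$, the condition on $\CC$ always holds.
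\end{lemma}

\begin{proof}
By Remark \ref{rem:product}, $\CA_P$ is inductively free with exponents
$\{\exp\CC,0\}$. Add the other hyperplanes $H$ in any order. At each step, the
isomorphism $H \to V/P$ identifies the restriction to $H$ with $\CC$. So after
$k$ steps we have an inductively free arrangement with exponents
$\{\exp\CC,k\}$.
\end{proof}

\subsection{Reflection Arrangements}
\label{ssect:refl}

Let $W \subseteq \GL(V)$ be a finite reflection group, and fix an invariant
Hermitian inner product on $V$. Terao's theorem says that $\CA(W)$ is free and
that its exponents are the coexponents of $W$, \cite[Thm.\ 6.60]{OT}. We take
the following data from \cite[Ch.\ 6, App.\ B, C]{OT} and \cite{LT}, and state
them where they are needed: the coexponents; equations for the arrangements of
$G_{25}$, $G_{26}$, $G_{31}$ and $G_{32}$; the transitivity of $G_{31}$ and
$G_{32}$ on their hyperplanes; and the parabolic subgroups of rank three of
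$G_{32}$.

For Coxeter groups the following formula is due to Orlik, Solomon and Terao
\cite{OST}. The operator in the proof is a variant of the $W$-Laplacian of
\cite{CD}.

\begin{lemma}
\label{lem:count}
Let $W$ be irreducible and $\CA = \CA(W)$. Then
$|\CA|-|\CA^H| = 2|\CA|/\ell-1$ for every $H \in \CA$.
\end{lemma}

\begin{proof}
Let $\pi_K$ be the orthogonal projection onto $K^\perp$. By Schur's lemma and a
comparison of traces, $\sum_{K \in \CA}\pi_K$ is the scalar $|\CA|/\ell$. For
$Y \in \CA^H$, the sum $\sum_{K \in \CA_Y}\pi_K$ acts on the plane $Y^\perp$ as
the scalar $|\CA_Y|/2$. This follows in the same way if the reflections fixing
$Y$ act irreducibly on $Y^\perp$; otherwise $\CA_Y$ consists of two hyperplanes
with orthogonal normals, and it is clear. Evaluating the associated Hermitian
forms at a unit normal of $H$, we get
\[
\frac{|\CA|}{\ell}-1 = \sum_{Y \in \CA^H}\Bigl(\frac{|\CA_Y|}{2}-1\Bigr)
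= \frac{|\CA|-1-|\CA^H|}{2}. \qedhere
\]
\end{proof}

The groups $H_3$, $G_{25}$, $G_{26}$, $G_{31}$ have $15$, $12$, $21$, $60$
hyperplanes. Consequently,
\begin{equation}
\label{eq:sizes}
|\CA(W)^H| = 6,\ 5,\ 8,\ 31 \quad\text{for}\quad
W = H_3,\ G_{25},\ G_{26},\ G_{31}, \text{ respectively.}
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{main2}}
\label{sect:proof}

\subsection{Proof of Theorem \ref{main2}}

Let $W$ be a finite reflection group of the Euclidean space $E$, and let
$\CA = \CA(W)$. Let $R$ be the root system consisting of the \emph{unit} normals
of the mirrors, so that
\[
\CA(\lambda) = \{\alpha^\perp \mid \alpha \in R,\ |(\alpha,\lambda)| \le 1\}.
\]
For a flat $X$, the set $R_X := R \cap X^\perp$ is a root system spanning
$X^\perp$. We denote its reflection group by $W_X$.

\subsubsection{Ordering by distance}

\begin{lemma}
\label{lem:distance}
Suppose that the distances from $\lambda$ to the mirrors are non-zero and
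distinct. Then the order on $\CA$ by increasing distance from $\lambda$ is free.
\end{lemma}

\begin{proof}
The order induced on $\CA_X = \CA(W_X)$ is of the same kind. By Proposition
\ref{prop:local}, we may therefore assume that $\dim E = 3$ and that $W$ is of
type $A_3$, $B_3$ or $H_3$. Call a root $\alpha$ positive if
$(\alpha,\lambda) > 0$, and identify mirrors with positive roots. Number the
simple roots $\alpha_1,\alpha_2,\alpha_3$ along the Coxeter diagram, so that the
first edge has label $3$, $4$ or $5$ and the second has label $3$. Write
$\gamma \le \delta$ if $\delta-\gamma$ has non-negative coefficients in this
basis. Let $\CB$ be an initial segment; it is closed downwards for $\le$.

Let $R_0$ be the set of positive roots in the span of $\alpha_1,\alpha_2$. Call
two positive roots $\gamma,\delta \notin R_0$ \emph{linked} if their span
contains some $\eta \in R_0$. If in addition $\gamma,\delta \in \CB$, then
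$\eta \in \CB$. To see this, consider the dihedral system of all roots in the
span of $\gamma,\delta$. Its only positive root with $\alpha_3$-coefficient zero
is $\eta$, so $\eta$ is simple in it. Hence one of $\gamma,\delta$, say
$\gamma$, is not. The coefficients of $\gamma$ in the two simple roots of this
system have the form $\sin(k\pi/n)/\sin(\pi/n)$ with $0<k<n$, and so are at
least $1$. Thus $\eta \le \gamma$.

By Lemma \ref{lem:modular} with $P = \alpha_1^\perp \cap \alpha_2^\perp$, it
follows that $\CB$ is free whenever any two roots of $\CB\setminus R_0$ are
linked. In suitable standard coordinates, the positive roots outside $R_0$ are
proportional to $e_1-e_4$, $e_2-e_4$, $e_3-e_4$ in type $A_3$, and to $e_3$,
$e_3 \pm e_1$, $e_3 \pm e_2$ in type $B_3$. Taking differences shows that any
two are linked. This settles these two types.

In type $H_3$, let $\tau = (1+\sqrt5)/2$. In the basis of simple roots,
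\[
R_0 = \{(1,0,0),\ (0,1,0),\ (1,\tau,0),\ (\tau,1,0),\ (\tau,\tau,0)\},
\]
and the other positive roots form two chains $\gamma_1 < \cdots < \gamma_5$ and
$\delta_1 < \cdots < \delta_5$:
\[
\begin{array}{c|ccccc}
j & 1 & 2 & 3 & 4 & 5\\ \hline
\gamma_j & (0,0,1) & (0,1,1) & (\tau,1,1) & (\tau,\tau^2,1) & (\tau^2,\tau^2,1)\\
\delta_j/\tau & (\tau^{-1},1,1) & (1,1,1) & (1,\tau,1) & (\tau,\tau,1) & (\tau,2,1)
\end{array}
\]
These ten points are the tips and the crossings of a pentagram whose sides are
parallel to the roots in $R_0$. Using $\tau^2 = \tau+1$, one reads off that the
difference of any two is proportional to a root in $R_0$, except for the five
opposite pairs $\gamma_j$, $\delta_{6-j}/\tau$. If $\CB$ contains $\gamma_j$ and
$\delta_{6-j}$, then it contains at least six roots from the two chains. It also
contains $\gamma_5$ or $\delta_2$, and hence all of $R_0$. So $|\CB| \ge 11$.
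Thus the initial segments with at most $10$ members are free. The longer ones
are free by \eqref{eq:sizes} and Lemma \ref{lem:3-arr} with $m = 5$.
\end{proof}

\subsubsection{Restrictions}

No case distinctions occur in the rest of the proof. For $\lambda \in E$, put
\[
\Delta(\lambda) := \{\alpha \in R \mid (\alpha,\lambda) = 1\}, \qquad
X(\lambda) := \Delta(\lambda)^\perp, \qquad
\CC(\lambda) := \CA(\lambda)^{X(\lambda)}.
\]
We call $\lambda$ \emph{admissible} if $\Delta(\lambda)$ is a simple system of
$R_{X(\lambda)}$. This includes the case $\Delta(\lambda) = \varnothing$, in
which $\CC(\lambda) = \CA(\lambda)$.

We need one inequality. Let $\Delta$ be a simple system of some $R_X$, and let
$(\alpha,\mu) \ge 1$ for all $\alpha \in \Delta$. If
$\gamma = \sum c_\alpha\alpha$ is a positive root of $R_X$ not in $\Delta$, then
the strict triangle inequality gives
\begin{equation}
\label{eq:triangle}
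(\gamma,\mu) \ \ge\ \sum c_\alpha \ >\ \|\gamma\| \ =\ 1 .
\end{equation}

\begin{lemma}
\label{lem:resfree}
If $\lambda$ is admissible, then $\CC(\lambda)$ is free.
\end{lemma}

\begin{proof}
We use induction on the size of $\Delta = \Delta(\lambda)$. If $\Delta$ is
empty, then $\CA(\lambda)$ does not change when $\lambda$ is moved slightly, and
Lemma \ref{lem:distance} applies.

Otherwise pick $\alpha \in \Delta$ and a short vector $v$ that is orthogonal to
$\Delta\setminus\{\alpha\}$ and satisfies $(\alpha,v) > 0$. Then
$\Delta(\lambda\pm v) = \Delta\setminus\{\alpha\}$, so both points
$\lambda\pm v$ are admissible. Moreover,
\[
\CA(\lambda-v) = \CA(\lambda), \qquad
\CA(\lambda+v) = \CA(\lambda)\setminus\{\alpha^\perp\}.
\]
By \eqref{eq:triangle}, the only members of $\CA(\lambda)$ containing
$X(\lambda)$ are the mirrors of the roots in $\Delta$. Hence
$(\CC(\lambda-v),\CC(\lambda+v),\CC(\lambda))$ is the triple of the hyperplane
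$X(\lambda) \in \CC(\lambda-v)$. Its first two members are free by induction,
and so the third is free by Theorem \ref{thm:add-del}.
\end{proof}

\begin{proposition}
\label{prop:ray}
If $\lambda$ is admissible, then $\CC(\lambda)$ is inductively free.
\end{proposition}

\begin{proof}
Let $\Delta = \Delta(\lambda)$ and $X = X(\lambda)$. We use induction on
$\dim X$, the case $X = 0$ being trivial. Write $\lambda = \lambda_0+x$ with
$\lambda_0 \in X^\perp$ and $x \in X$. For $t \ge 1$, put
\[
\lambda_t := \lambda_0+tx, \qquad \CC_t := \CA(\lambda_t)^X .
\]
Then $\CC_1 = \CC(\lambda)$, and $(\alpha,\lambda_t) = 1$ for all
$\alpha \in \Delta$.

Each $\gamma \in R\setminus R_X$ defines an affine hyperplane
$M_\gamma := \{y \in X \mid (\gamma,\lambda_0+y) = 1\}$ of $X$. It is parallel
to $\gamma^\perp \cap X$ and does not contain $x$. So moving $x$ slightly within
$X$ changes neither $\Delta(\lambda)$ nor $\CA(\lambda)$. We may thus assume
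that $x$ lies on no member of $\CA^X$, and that no point $tx$ with $t \ge 1$
lies on two distinct hyperplanes $M_\gamma$.

Fix $K \in \CA^X$. The roots $\gamma \in R_K$ with $(\gamma,x) > 0$, together
with the positive roots of $R_X$, form a positive system of $R_K$. Its simple
roots orthogonal to $x$ form a simple system of $R_X$, which must be $\Delta$.
So its simple system is $\Delta\cup\{\beta\}$ for one further root $\beta$ with
$(\beta,x) > 0$. Define the real number $t_K$ by
$(\beta,\lambda_0+t_Kx) = 1$. We claim that, for $t \ge 1$,
\begin{equation}
\label{eq:leave}
K \in \CC_t \iff t \le t_K .
\end{equation}
The left side says that $|(\gamma,\lambda_t)| \le 1$ for some
$\gamma \in R_K\setminus R_X$. If $t > t_K$, then $(\beta,\lambda_t) > 1$, and
\eqref{eq:triangle} shows that there is no such $\gamma$.

Let $t \le t_K$. Consider the values $(\gamma,\lambda_t)$ for $\gamma$ in the
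orbit $W_X\beta \subseteq R_K\setminus R_X$. The average of this orbit is the
projection of $\beta$ to $X$, so the average value is $t(\beta,x) > 0$. Hence a
sequence of reflections in roots $\alpha \in \Delta$ leads from $\beta$, whose
value is at most $1$, to a root with positive value. A single reflection
changes the value by $2|(\gamma,\alpha)|\,(\alpha,\lambda_t) \le 2$. So some
root on the way has its value in $[-1,1]$. This proves \eqref{eq:leave}.

Now let $K \in \CC_1$, so that $t_K \ge 1$, and let $\mu := \lambda_{t_K}$. If
$\gamma \in \Delta(\mu)$, then either $\gamma \in R_X$ or $M_\gamma = M_\beta$,
by the choice of $x$. In both cases $\gamma \in R_K$, and \eqref{eq:triangle}
gives $\Delta(\mu) = \Delta\cup\{\beta\}$. Thus $\mu$ is admissible and
$X(\mu) = K$. In particular, the numbers $t_K$ for $K \in \CC_1$ are distinct
and greater than $1$. Also,
\[
(\CC_{t_K})^K = \CA(\mu)^K = \CC(\mu)
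\]
is inductively free, by induction.

Order $\CC_1$ by decreasing $t_K$. By \eqref{eq:leave}, the initial segment
ending in $K$ is $\CC_{t_K}$, and it equals $\CC_t$ for all $t$ slightly smaller
than $t_K$. For such $t$ we have $\Delta(\lambda_t) = \Delta$, so
$\CC_t = \CC(\lambda_t)$ is free by Lemma \ref{lem:resfree}. The result follows
from Remark \ref{rem:order}.
\end{proof}

For arbitrary $\lambda \in E$ and $s$ slightly smaller than $1$, we have
$\Delta(s\lambda) = \varnothing$ and $\CA(\lambda) = \CC(s\lambda)$. So Theorem
\ref{main2} follows from Proposition \ref{prop:ray}.

\begin{remark}
In types $A$, $D$ and $E$, every lower ideal of the root poset has the form
$\{\alpha > 0 \mid (\alpha,\lambda) < 1\}$ for a generic dominant $\lambda$, by
Shi \cite{Shi}. So Theorem \ref{main2} also yields the main result of
\cite{CRS} in these types. The affine subspaces in which we move $\lambda$ are
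of the kind that occurs in the residue calculus of Heckman and Opdam
\cite{HO}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

By Remarks \ref{rem:order} and \ref{rem:product}, it suffices to prove two
things for irreducible $W$: if $W$ is listed in Theorem \ref{main}, then
$\CA(W)$ has no free order, and otherwise $\CA(W)$ is inductively free. Groups
of rank at most $2$ are covered by Remark \ref{rem:order}, and real groups by
Theorem \ref{main2}. According to \cite{ST}, the unlisted groups that remain
are $G(r,p,\ell)$ with $p<r$, $G_{25}$, $G_{26}$ and $G_{32}$.

\subsubsection{Monomial groups with $p<r$}

Here $\CA(W) = \CA(G(r,1,\ell))$ is defined by the forms $x_j$ and
$x_k-\zeta x_j$, where $j<k$ and $\zeta^r = 1$. The difference of two such forms
involving $x_\ell$ defines a hyperplane of $\CA(G(r,1,\ell-1))$. So $\CA(W)$ is
inductively free, by induction on $\ell$ and Lemma \ref{lem:modular} applied to
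the $x_\ell$-axis. This is the standard argument, also used in \cite{HR}.

\subsubsection{The groups $G_{25}$, $G_{26}$ and $G_{32}$}

Let $\omega = e^{2\pi i/3}$, let $x_1,x_2,x_3,z$ be orthonormal coordinates on
$\BBC^4$, and read the indices $p,j,k$ modulo $3$. The arrangement
$\CA(G_{25})$ is defined by the twelve forms
\begin{equation}
\label{eq:g25}
x_p, \qquad x_1+\omega^jx_2+\omega^kx_3 ,
\end{equation}
and its exponents are $1,4,7$. Let $\Omega$ be the set of the $27$ forms
$\omega^jx_p-\omega^kx_{p+1}$. Then $\CA := \CA(G_{32})$ is defined by the forms
\eqref{eq:g25}, the forms $z+v$ with $v \in \Omega$, and $z$. Setting $z = 0$
gives $\CA(G_{26})$. As $G_{32}$ is transitive on $\CA$, we have
$\CA^H \cong \CA(G_{26})$ for all $H \in \CA$.

A parabolic subgroup of rank three of $G_{32}$ is reducible or conjugate to
$G_{25}$. So the irreducible localizations of rank three are the arrangements
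$\CA[q] \cong \CA(G_{25})$, where $q$ is one of the forty forms and $\CA[q]$ is
defined by the twelve forms orthogonal to $q$. Thus $\CA[z]$ is given by
\eqref{eq:g25}. We describe the others up to the symmetries that permute the
$x_p$ cyclically and multiply them by powers of $\omega$.

(a) Let $q = z+v$, say $v = x_1-x_2$. Then $\CA[q]$ is given by the four forms
$x_3$ and $x_1+x_2+\omega^jx_3$, which span a plane, and by four pairs
$\{z+w,\,z+w'\}$, where $\{w,w'\}$ is
\[
\{\omega x_1-\omega^2x_2,\ \omega^2x_1-\omega x_2\} \quad\text{or}\quad
\{x_2-\omega^jx_3,\ \omega^jx_3-x_1\}.
\]
In each pair, $w+w' = -v$. Two forms from different pairs differ by a multiple
of one of the first four forms.

(b) Let $q$ be one of the forms \eqref{eq:g25}. Then $\CA[q]$ is given by
\[
y, \qquad y', \qquad z+\omega^jy-\omega^ky', \qquad z ,
\]
where $y$ and $y'$ are multiples of forms in \eqref{eq:g25}. For $q = x_p$, take
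$y = x_{p+1}$ and $y' = x_{p+2}$. For $q = x_1+x_2+x_3$, take
\[
y = \frac{x_1+\omega x_2+\omega^2x_3}{\omega-\omega^2}, \qquad
y' = \frac{x_1+\omega^2x_2+\omega x_3}{\omega-\omega^2};
\]
the forms $\omega^jy-\omega^ky'$ are then the nine forms
$\omega^j(x_p-x_{p+1})$. For the remaining $q$, multiply $x_2$ and $x_3$ by
powers of $\omega$.

\begin{proposition}
\label{prop:g32}
The arrangements of $G_{25}$, $G_{26}$ and $G_{32}$ are inductively free.
\end{proposition}

\begin{proof}
For $\xi \in \BBC^3$ and a linear form $v$ in $x_1,x_2,x_3$, put
$f(v) := \real v(\xi)$. We choose $\xi$ so that $f$ is injective on $\Omega$ and
so that, for each of the twelve pairs $y,y'$ in (b), the two triples
$(f(\omega^jy))_j$ and $(f(\omega^jy'))_j$ have distinct entries in the same
relative order.

To see that this is possible, start with $\xi = (1+i)(1,s,s)$ for small $s>0$.
Then $y(\xi)$ and $y'(\xi)$ are both positive multiples of $1+i$, or both close
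to $(1-i)/\sqrt3$. For either sign, the three numbers
$\real(\omega^j(1\pm i))$ are distinct, so the second condition holds. A small
perturbation of $\xi$ secures the first.

Order $\CA$ as follows: first the forms \eqref{eq:g25}, in an order to be
specified; then the forms $z+v$ by increasing $f(v)$; finally $z$. We check
that the induced orders in (a) and (b) are free. By \eqref{eq:sizes} and Lemma
\ref{lem:3-arr} with $m = 4$, only initial segments with at most eight members
need attention.

In (a), the four forms without $z$ come first. Since $f(w)+f(w') = -f(v)$ in
every pair, the next four forms belong to four different pairs. So Lemma
\ref{lem:modular} applies, with $P$ cut out by the first four forms.

In (b), place the forms $z+\omega^jy-\omega^ky'$ in a $3\times3$ array. Sort the
rows $j$ by increasing $f(\omega^jy)$ and the columns $k$ by decreasing
$f(\omega^ky')$. Each row spans a plane containing $y'$, and each column spans
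a plane containing $y$. By the choice of $\xi$, the antidiagonal consists of
the forms $z+\omega^j(y-y')$, so it also spans a plane. An initial segment with
three to eight members consists of $y$, $y'$ and a Young diagram with at most
six cells. Up to transposition, this diagram has at most two rows, or has shape
$(3,1,1)$ or $(3,2,1)$. Let $P$ be cut out by $y'$ and the first row. The forms
of the segment that do not vanish on $P$ are $y$ and the cells below the first
row. The span of $y$ and such a cell, or of two such cells in one column,
contains the top cell of that column. The span of two cells in one row contains
$y'$. The only other pair that can occur is $(2,2),(3,1)$ in the shape
$(3,2,1)$, and its span contains the cell $(1,3)$. So Lemma \ref{lem:modular}
applies again.

In particular, $\CA(G_{25})$ has a free order and is inductively free. We use
such an order on the forms \eqref{eq:g25}. Then the order on $\CA$ is free, by
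Proposition \ref{prop:local}.

Let $\CB$ be an initial segment with last member $H$. We have to show that
$\CB^H$ is inductively free. If $|\CB| \le 12$, then $\CB^H$ has rank at most
$2$. Otherwise $x_1,x_2,x_3$ are coordinates on $H$. So $\CB^H$ contains a copy
of $\CA(G_{25})$, which has the exponent $7$, and lies in
$\CA^H \cong \CA(G_{26})$. By \eqref{eq:sizes} and Lemma \ref{lem:3-arr} with
$m = 7$, a free order on this copy extends to a free order on $\CB^H$. By
Remark \ref{rem:order}, $\CB^H$ is inductively free, and hence so is $\CA$. The
case $\CB = \CA$ gives the assertion for $G_{26}$.
\end{proof}

\subsubsection{The listed groups other than $G_{31}$}

\begin{proposition}
\label{prop:neg}
If $W$ is $G(r,r,\ell)$ with $r,\ell \ge 3$, $G_{24}$, $G_{27}$, $G_{29}$,
$G_{33}$ or $G_{34}$, then $\CA = \CA(W)$ has no free order.
\end{proposition}

\begin{proof}
If some $\CA\setminus\{H\}$ were free, then $2|\CA|/\ell-1$ would be an exponent
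of $\CA$, by Theorem \ref{thm:add-del} and Lemma \ref{lem:count}. But this
number exceeds every exponent:
\[
\begin{array}{lll}
\hline
W & \exp\CA & 2|\CA|/\ell-1\\ \hline
G(r,r,\ell) & 1,\ r+1,\ \ldots,\ (\ell-2)r+1,\ (\ell-1)(r-1)\quad & (\ell-1)r-1\\
G_{24} & 1,9,11 & 13\\
G_{27} & 1,19,25 & 29\\
G_{29} & 1,9,13,17 & 19\\
G_{33} & 1,7,9,13,15 & 17\\
G_{34} & 1,13,19,25,31,37 & 41\\ \hline
\end{array}
\]
So no hyperplane can be the last one in a free order.
\end{proof}

\subsubsection{The group $G_{31}$}

Let $W = G_{31}$. The exponents of $\CA = \CA(W)$ are $1,13,17,29$. We identify
its $60$ hyperplanes with their \emph{roots}, that is, their normal vectors up
to scalars:
\[
e_p, \qquad e_p-i^ke_q \quad (p<q), \qquad
(1,i^a,i^b,i^c) \quad (a+b+c \text{ even}).
\]
The group $W$ is transitive on them.

We use the well-known description of these vectors by Pauli matrices,
cf.\ \cite{PK}, \cite{SPPH}. Let $\sigma_0$ be the $2\times2$ identity matrix,
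and let
\[
\sigma_1 = \begin{pmatrix}0&1\\1&0\end{pmatrix}, \qquad
\sigma_2 = \begin{pmatrix}0&-i\\i&0\end{pmatrix}, \qquad
\sigma_3 = \begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Call the $15$ involutions $\sigma_a\otimes\sigma_b \ne 1$ \emph{points}, and
call the triples of commuting points \emph{lines}. Modulo scalars, the points
are the non-zero vectors of $\BBF_2^4$, and commuting means being orthogonal for
a symplectic form. Hence there are $15$ lines, each point is on three lines,
and two lines share at most one point. Moreover, through a point outside a line
$F$ there passes exactly one line that meets $F$.

The common eigenvectors of a line form an orthogonal basis, its \emph{frame}.
Two vectors of the frame have the same eigenvalue at exactly one point of the
line. The $15$ frames partition the roots: the one line with three diagonal
matrices, the six lines with one, and the eight lines with none give the three
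kinds of roots above. (A partition of $\CA$ into $15$ such quadruples is also
used in \cite{Mu}.) The reflection in a root has the form
$1-\frac12(1\pm P)(1\pm Q)$ with commuting points $P,Q$, and conjugation by it
permutes the points up to sign. So $W$ permutes the frames and the lines, and
it does so transitively.

Call two roots an \emph{isolated pair} if they are orthogonal and lie in
different frames. The span of such a pair contains no third root. Indeed, by
transitivity we may take the pair to be $e_1$, $e_p-i^ke_q$ with $1<p<q$, and no
root has exactly three non-zero coordinates.

\begin{proposition}
\label{prop:g31}
The arrangement $\CA(G_{31})$ has no free order.
\end{proposition}

\begin{proof}
Suppose that it has one, and delete hyperplanes from the end. Let $\CB$ be an
initial segment with last member $H$ and with exponents $1,13,17,29-j$, where
$0 \le j \le 12$. By Theorem \ref{thm:add-del}, $|\CB|-|\CB^H|$ is one of these
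exponents. By \eqref{eq:sizes}, it is at least $60-j-31 = 29-j$. So equality
holds, $\CB^H = \CA^H$, and $\CB\setminus\{H\}$ has exponents $1,13,17,28-j$.

From now on let $\CB$ be the initial segment with $47$ members, and let $\CN$ be
the set of the $13$ deleted roots. No restriction has lost a hyperplane so far,
so $\CN$ contains no isolated pair. In particular:
\begin{itemize}
\item[$(*)$] if two distinct lines meet in a point $P$ and both of their frames
meet $\CN$, then all roots of $\CN$ in these frames have the same eigenvalue
at $P$.
\end{itemize}
Since $\exp\CB = \{1,13,16,17\}$, the last member $H$ of $\CB$ satisfies
$|\CB^H| \ge 47-17 = |\CA^H|-1$. Therefore:
\begin{itemize}
\item[$(**)$] some root outside $\CN$ forms an isolated pair with at most one
root of $\CN$.
\end{itemize}

No frame contains three roots of $\CN$. For if $e_1,e_2,e_3 \in \CN$, then no
root $e_p-i^ke_q$ with $p<q\le3$ lies in $\CN$, as it forms an isolated pair
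with one of these three. So the localization of $\CB$ at $e_4$ is
$\CA(G(4,4,3))$. It inherits a free order, contrary to Proposition
\ref{prop:neg}.

Call a line \emph{empty}, \emph{single} or \emph{double} if its frame contains
$0$, $1$ or $2$ roots of $\CN$, and let $n$ be the number of double lines. Then
$13-2n$ lines are single and $n+2$ are empty, and $0 \le n \le 6$. On a double
line there are two points at which its two roots have different eigenvalues;
call these points \emph{split}. By $(*)$, the other two lines through a split
point are empty. So there are exactly $2n$ split points, none lies on a single
line, and the third point of a double line is not split.

\emph{Case $n = 0$.} The rows and columns of the Mermin--Peres square
\cite{Me}
\[
\begin{array}{ccc}
\sigma_1\otimes\sigma_0 & \sigma_0\otimes\sigma_1 & \sigma_1\otimes\sigma_1\\
\sigma_0\otimes\sigma_3 & \sigma_3\otimes\sigma_0 & \sigma_3\otimes\sigma_3\\
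\sigma_1\otimes\sigma_3 & \sigma_3\otimes\sigma_1 & \sigma_2\otimes\sigma_2
\end{array}
\]
are six lines. On average, a $W$-translate of this set of lines contains
$2\cdot6/15 < 1$ empty lines. So we may assume that all six are single. By
$(*)$, their roots in $\CN$ assign a well-defined eigenvalue $\pm1$ to each of
the nine matrices. The product of the matrices is $-1$ in the last column and
$1$ in the other five lines. So the product of the nine eigenvalues is $1$ by
rows and $-1$ by columns, a contradiction.

\emph{Case $1 \le n \le 4$.} Attach to each double line the four empty lines
through its split points. Two double lines $F,F'$ share at most two of these.
Otherwise two lines through one split point of $F$, which is not on $F'$, would
meet $F'$. Hence at least four lines are empty if $n = 1$, and at least six if
$n \ge 2$. This forces $n = 4$. But then the complements of the four attached
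sets are four disjoint pairs among six empty lines, which is impossible.

\emph{Case $n = 5$.} The three single lines cover at least six points, but only
five points are not split.

\emph{Case $n = 6$.} The three points that are not split make up the single
line. We may assume that its root in $\CN$ is $e_1$, so that these points are
the diagonal matrices. Each double line passes through one of them. By $(*)$,
the other twelve roots of $\CN$ lie in the eigenspaces
$\langle e_1,e_q\rangle$ of these matrices. Thus
\[
\CN = \{e_1\} \cup \{e_1-i^ke_q \mid 2 \le q \le 4,\ 0 \le k \le 3\}.
\]
A root with first coordinate zero is orthogonal to at least five roots of
$\CN$, and at most two of these lie in its frame. A root $(1,i^a,i^b,i^c)$ is
orthogonal to three roots of $\CN$, and none of these lies in its frame. This
contradicts $(**)$.
\end{proof}

All irreducible groups have now been treated, and Theorem \ref{main} is proved.

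\end{document}
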